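\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hZ}{\hat{\mathbb{Z}}}
\newcommand{\hR}{\hat{R}}
\newcommand{\hku}{\widehat{ku}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Natural formulas for bundles of $C^*$-algebras]{Natural formulas for the groups that classify bundles of strongly self-absorbing $C^*$-algebras}
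\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a strongly self-absorbing $C^*$-algebra $D$ satisfying the UCT, Dadarlat, McClure and Pennig computed the group $E^1_D(X)$ of $D\otimes\K$-bundles over a finite CW-complex, up to a non-natural isomorphism. We give a natural formula, valid for all compact metrizable spaces, and we determine the cohomology theory $E^*_D$ in every degree. The formula involves connective $K$-theory twisted by Euler factors. We also decide, for each $D$ and each bound on the dimension, whether the twist can be removed. For $\ZZ$ and $\OO_\infty$ it can be removed up to dimension $8$, while in dimension $9$ the untwisted formula fails even as an abstract isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Locally trivial bundles of $C^*$-algebras with fibre $A$ over a compact space $X$ are classified by the homotopy set $[X,B\Aut(A)]$. For the compact operators $A=\K$ this set is the Dixmier--Douady group $H^3(X,\Z)$. Dadarlat and Pennig \cite{DP1,DP2} extended the theory to $A=D\otimes\K$ with $D$ strongly self-absorbing. They showed that over any compact metrizable space the bundles form a group $E^1_D(X)$ under the tensor product, and that this group belongs to a cohomology theory $E^*_D$.

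For $D$ in the UCT class and $X$ a finite CW-complex, Dadarlat, McClure and Pennig \cite[Thm.~A]{DMP} expressed $E^1_D(X)$ through ordinary cohomology and connective $K$-theory $k^*$. Their isomorphism comes from comparing two finitely generated groups one prime at a time, by means of the Adams--Priddy theorem \cite{AP}, and it is not natural. It therefore does not describe the pull-back of bundles, and it does not pass to inverse limits of complexes. The aim of this paper is to give a natural computation for all compact metrizable spaces and in all degrees, and to find out exactly when the formula of \cite{DMP} remains true.

Let $P$ be any set of primes and let $S$ be the set of the remaining primes. Write $\hZ_p$ for the $p$-adic integers and put
\[
 R=\Z[\tfrac1q : q\in P],\qquad \hR=\prod_{p\in S}\hZ_p,\qquad u_j=(1-p^{j-1})_{p\in S}\in\hR^\times\quad(j\ge2).
\]
Let $M_P$ be the UHF-algebra of infinite type with $K_0(M_P)=R$ if $P\neq\emptyset$, and let $M_\emptyset$ be the Jiang--Su algebra $\ZZ$. Apart from $\C$ and $\OO_2$, the strongly self-absorbing algebras in the UCT class are the algebras $M_P$ and $M_P\otimes\OO_\infty$, see \cite[Sec.~2.1]{DMP}. From now on $D$ is one of these two.

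The Chern character has components $\ch_j\colon k^{n+4}(X)\to H^{n+2j}(X,\Q)$ for $j\ge 2$. We define
\begin{equation}\label{kappa}
 \kappa^{n+4}(X,R)=\Big\{(x,y)\in \big(k^{n+4}(X)\otimes\hR\big)\oplus\bigoplus_{j\ge2}H^{n+2j}(X,\Q)\ :\ \ch_j(x)=y_j\otimes u_j\Big\},
\end{equation}
where the equation is required in $H^{n+2j}(X,\Q)\otimes\hR$ for all $j\geq 2$. With $1$ in place of $u_j$ this would be the group $k^{n+4}(X,R)=k^{n+4}(X)\otimes R$.

\begin{thmA}
For every set of primes $P$ and every compact metrizable space $X$ there are isomorphisms of groups, natural in $X$:
\begin{itemize}
\item[(a)] $E^1_{M_P}(X)\cong H^1(X,R^\times_+)\oplus H^3(X,R)\oplus\kappa^5(X,R)$,
\item[(b)] $E^1_{M_P\otimes\OO_\infty}(X)\cong H^1(X,R^\times_+)\oplus\big(H^1(X,\Z/2)\times_{tw}H^3(X,R)\big)\oplus\kappa^5(X,R)$.
\end{itemize}
Here $\times_{tw}$ denotes the group law $(w,\tau)(w',\tau')=(w+w',\tau+\tau'+\beta_P(w\cup w'))$, and $\beta_P$ is the integral Bockstein followed by the coefficient map $\Z\to R$.
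\end{thmA}

For a finite complex the groups $\kappa^5(X,R)$ and $k^5(X,R)$ are abstractly isomorphic (Proposition~\ref{B}). So Theorem~A contains the main theorem of \cite{DMP}.

To describe the other degrees, let $G=R^\times_+$ if $D=M_P$ and $G=R^\times$ if $D=M_P\otimes\OO_\infty$. Let $\chi\colon G\to\Z/2$ be given by $\chi(g)=(g-1)/2$ if $2\in S$, and by $\chi=0$ otherwise. For $q\in P$ put
\[
 L(q)=\Big(\tfrac1{2p}\log_p(q^{p-1})\Big)_{p\in S}\in\hR .
\]
Finally, let $\Delta\colon H^n(X,\Z)\to k^{n+5}(X)$ be the stable operation defined in \eqref{Delta} from the Postnikov tower of $ku$.

\begin{thmB}
For compact metrizable $X$ there is a natural long exact sequence
\begin{multline*}
 \cdots\to H^{n+2}(X,R)\oplus\kappa^{n+4}(X,R)\to E^n_D(X)\to H^n(X,G)\\
 \xrightarrow{\ (\delta',\delta'')\ } H^{n+3}(X,R)\oplus\kappa^{n+5}(X,R)\to\cdots
\end{multline*}
in which $\delta'=\beta_P\,\Sq^2\chi_*$, the map $\delta''$ vanishes on $H^n(X,G\cap\{\pm1\})$, and
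\[
 \delta''(c\otimes q)=\big(\Delta(c)\otimes L(q),\,0\big)\qquad\text{for }c\in H^n(X,\Z),\ q\in P.
\]
\end{thmB}

The proof identifies $(\delta',\delta'')$ as a map of spectra, so it determines the spectrum $E_D$ itself.

Let $\Phi_D(X)$ be the right hand side of Theorem~A with $k^5(X,R)$ in place of $\kappa^5(X,R)$. This is the formula of \cite{DMP}. One would like Theorem~A to hold in this simpler form. The next result says precisely when it does.

\begin{thmC}
Let $0\le d\le\infty$ and $N=\lfloor (d-1)/2\rfloor$. The following are equivalent.
\begin{itemize}
\item[(i)] The functors $E^1_D$ and $\Phi_D$ are naturally isomorphic on finite CW-complexes of dimension at most $d$.
\item[(ii)] The groups $E^1_D(X)$ and $\Phi_D(X)$ are isomorphic for each compact metrizable space $X$ of covering dimension at most $d$.
\item[(iii)] There are units $\eps_j\in R^\times$, indexed by the integers $2\le j\le N$, such that
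\[
 \sum_j c_j\,\eps_j\,(1-p^{j-1})\in\Z_{(p)}
\]
for every $p\in S$ and every integer-valued polynomial $\sum_{j\ge2}c_jt^j\in\Q[t]$ of degree at most $N$.
\end{itemize}
\end{thmC}

Let $\Gamma$ be the closure of $R^\times$ in $\hR^\times$, and let $\Gamma_1=\prod_{p\in S}(1+p\hZ_p)$.

\begin{corD}
\begin{itemize}
\item[(a)] The conditions of Theorem~C always hold for $d\le8$. For $d=9$ they fail if and only if every prime in $P$ is congruent to $\pm1$ modulo $12$. In particular they fail for $\ZZ$ and $\OO_\infty$.
\item[(b)] They hold for all finite $d$ if and only if $\Gamma\supseteq\Gamma_1$. This never happens when $P$ is finite.
\item[(c)] If $P$ has positive upper Dirichlet density, they hold for $d=\infty$ if and only if $\Gamma\supseteq\Gamma_1$. This is the case whenever the density exceeds $1/2$.
\item[(d)] There is a set $P$ for which they hold for all finite $d$ but fail for $d=\infty$.
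\end{itemize}
\end{corD}

Our main tool is Rezk's logarithm \cite{Rezk}. Using it in an arithmetic square to study unit spectra is an idea of Ando, Hopkins and Rezk \cite{AHR}, and generalized Kummer congruences like those in (iii) occur in their work on orientations. Basu \cite{Basu} used the logarithm to split $gl_1$ of $p$-adic $K$-theory, and Carmeli and Luecke \cite{CL} used it for the units of algebraic $K$-theory. The twisted group law goes back to Donovan and Karoubi \cite{DK}; see \cite{DP3} for the present setting. For $P=\emptyset$ the $k$-invariant $\delta'$ was computed by Beardsley, Luecke and Morava \cite{BLM}. We regard it as folklore that $BSU_\oplus$ and $BSU_\otimes$ differ integrally. Our counterexamples adapt the classical construction of rigid torsion-free groups \cite[Ch.~XIII]{Fuchs}. As in \cite{DMP}, we do not treat strongly self-absorbing algebras outside the UCT class; none is known to exist.

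Section~2 collects what we need about the spectra $E_D$, connective $K$-theory and the logarithm. In Section~3 we prove Theorem~B and deduce Theorem~A. Section~4 is purely arithmetic: it solves the congruences in (iii), which reduces Corollary~D to Theorem~C. Section~5 contains the proof of Theorem~C.

\section{Units of $K$-theory and their logarithms}

\subsection{The spectra $E_D$}
Write $E$ for the connective spectrum representing $E_D^*$. There is a commutative ring spectrum $KU^D$ with $\pi_*KU^D=K_*(D)$. By \cite[Thm.~1.1]{DP2} there is a map $E\to gl_1(KU^D)$ which is an isomorphism on $\pi_n$ for $n>0$ and is the inclusion $G\subseteq R^\times$ on $\pi_0$. Thus $\pi_0E=G$, $\pi_{2j}E=R$ for $j\ge1$, and the other homotopy groups vanish. The group $G$ is the direct sum of the infinite cyclic groups generated by the primes $q\in P$ and, in the purely infinite case, of $\{\pm1\}$.

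By \cite[Lem.~2.1 and Sec.~5]{DMP}, $KU^\C$ is equivalent to $KU$ as a commutative ring spectrum. The unit of $D$ induces a map $KU\to KU^D$ which inverts $P$ on homotopy groups. Hence $\tau_{\ge2}E$ is the localization of $bu_\otimes=\tau_{\geq 2}\,gl_1(KU)$ away from $P$. The splitting $bu_\otimes\simeq\Sigma^2H\Z\vee bsu_\otimes$ of \cite[Lem.~V.3.1]{May} gives
\begin{equation}\label{split}
 \tau_{\ge2}E\simeq\Sigma^2HR\vee B,\qquad B=\tau_{\ge4}E .
\end{equation}

For a spectrum $h$ and a compact metrizable space $X$ we put $h^n(X)=[X,\Omega^\infty\Sigma^nh]$; for ordinary cohomology this is \v{C}ech cohomology. These functors take inverse limits of compact metrizable spaces to direct limits, and so does \eqref{kappa}. By Freudenthal's theorem, a compact metrizable space of dimension at most $d\le\infty$ is the inverse limit of a sequence of finite polyhedra of dimension at most $d$. It therefore suffices to prove Theorems~A and~B for finite complexes. The same remark proves (i)$\Rightarrow$(ii) in Theorem~C.

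\subsection{Connective $K$-theory}
Put $b=\tau_{\ge4}ku\simeq\Sigma^4ku$, so that $b^n(X)=k^{n+4}(X)$. Let $\hku$ and $\hat b$ be the smash products of $ku$ and $b$ with the Moore spectrum of $\hR$. They are the products of the $p$-completions over $p\in S$, and $\hat b^n(X)=k^{n+4}(X)\otimes\hR$.

For any spectrum $h$ and finite $X$ the Chern--Dold character is an isomorphism
\[
 h^n(X)\otimes\Q\cong\bigoplus_iH^{n+i}(X,\pi_ih\otimes\Q),
\]
natural in $h$ and in $X$. For $h=b$ its components are the $\ch_j$. For $h=B$ we denote them by $\ch_j^\otimes$. In both cases the homotopy groups are trivialized by the powers of the Bott element.

We need two classical facts about Eilenberg--Mac Lane spectra. If $A$ is torsion-free, then
\begin{equation}\label{EM}
 [H\Z,\Sigma^2HA]=[H\Z/2,\Sigma^2HA]=0,\qquad [H\Z/2,\Sigma^3HA]\xrightarrow{\ \cong\ }[H\Z,\Sigma^3HA]\cong A/2A,
\end{equation}
and for $A=R$ the last two groups are generated by $\beta_P\Sq^2$. It follows that there is a unique map $\omega\colon H\Z\to\tau_{\le2}ku$ which is multiplication by $2$ on $\pi_0$. Composing it with the boundary map gives
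\begin{equation}\label{Delta}
 \Delta\colon H\Z\xrightarrow{\ \omega\ }\tau_{\le2}ku\xrightarrow{\ \partial\ }\Sigma b\simeq\Sigma^5ku .
\end{equation}

\subsection{The logarithm}
We use the following case of \cite[Thm.~1.9]{Rezk}.

\begin{theorem}[Rezk]
For each prime $p$ there is a map of spectra $gl_1(KU^\wedge_p)\to KU^\wedge_p$ which induces $g\mapsto\frac1p\log_p(g^{p-1})$ on $\pi_0$ and multiplication by $1-p^{j-1}$ on $\pi_{2j}$ for $j\ge1$.
\end{theorem}

For $p\in S$ the $p$-completion of $KU^D$ is $KU^\wedge_p$. Since $E$ is connective, Rezk's maps assemble to a map
\[
 \ell\colon E\to\hku .
\]
It restricts to a map $\ell\colon B\to\hat b$, which on $\pi_{2j}$ is the map $R\to\hR$, $r\mapsto ru_j$. The spectra $KU_p^\wedge$ are $K(1)$-local and Eilenberg--Mac Lane spectra are $K(1)$-acyclic. Hence
\begin{equation}\label{acyclic}
 [\Sigma^iHA,\hku]=0\qquad\text{for all $i\ge0$ and all abelian groups $A$.}
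\end{equation}

\section{Computing the cohomology theory $E^*_D$}

\subsection{Comparing $bsu_\otimes$ and connective $K$-theory}

\begin{proposition}\label{B}
Let $X$ be a finite CW-complex. The map $z\mapsto(\ell(z),\ch^\otimes(z))$ is a natural isomorphism $B^n(X)\cong\kappa^{n+4}(X,R)$. The first projection induces an isomorphism
\[
 \kappa^{n+4}(X,R)\otimes\hR\cong k^{n+4}(X)\otimes\hR .
\]
Moreover, $\kappa^{n+4}(X,R)$ and $k^{n+4}(X,R)$ are abstractly isomorphic.
\end{proposition}

\begin{proof}
As $\hR$ is flat, the $\hR$-linear extension $B^*(X)\otimes\hR\to\hat b^*(X)$ of $\ell$ is a transformation of cohomology theories. It is bijective on coefficients because each $u_j$ is a unit, so it is an isomorphism. Naturality of the Chern--Dold character gives $\ch_j(\ell z)=\ch_j^\otimes(z)\otimes u_j$.

The sequence $0\to R\to\hR\oplus\Q\to\hR\otimes\Q\to0$ is exact and its last term is flat. Tensoring it with the $R$-module $B^n(X)$ shows that $B^n(X)$ is the pull-back of
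\[
 B^n(X)\otimes\hR\longrightarrow B^n(X)\otimes\hR\otimes\Q\longleftarrow B^n(X)\otimes\Q .
\]
The isomorphisms $\ell$ and $\ch^\otimes$ carry this pull-back to \eqref{kappa}. This proves the first two claims. Finally, $B^n(X)$ and $k^{n+4}(X,R)$ are finitely generated $R$-modules of the same rank, and they have isomorphic completions at each $p\in S$. So they are isomorphic.
\end{proof}

\subsection{The $k$-invariant and proof of Theorem B}
By \eqref{split} there is a cofibre sequence
\begin{equation}\label{cofib}
 \Sigma^2HR\vee B\longrightarrow E\longrightarrow HG\xrightarrow{\ (\delta',\delta'')\ }\Sigma^3HR\vee\Sigma B .
\end{equation}
The spectrum $HG$ is a wedge of one copy of $H\Z$ for each $q\in P$ and, if $-1\in G$, one copy of $H\Z/2$.

\begin{lemma}\label{first}
The map $\delta'$ is $\beta_P\,\Sq^2\chi_*$.
\end{lemma}

\begin{proof}
By \eqref{EM}, $\delta'$ is determined by its composites with the maps $H\Z\to HG$ given by the elements $g\in G$. These lie in $R/2R$, so we may assume that $2\in S$. Now $\delta'$ is the first $k$-invariant of $E$, and $R/2R=\hZ_2/2\hZ_2$. We may therefore replace $E$ by $gl_1(KU_2^\wedge)$. The composites then define a homomorphism $\chi'\colon\hZ_2^\times\to\Z/2$, and we must show that $\chi'(g)\equiv(g-1)/2$. Since $3$ and $7$ generate $\hZ_2^\times$ modulo squares, it suffices to show that $\chi'(3)=\chi'(7)=1$.

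Let $g$ be a positive odd integer with $\chi'(g)=0$, and put $T=\tau_{\le2}\,gl_1(KU^\wedge_2)$. The map $\mathbb S\to T$ representing $g$ factors through $H\Z$. Hence the composite
\[
 \mathbb RP^2\subset B\Sigma_2\longrightarrow\Omega^\infty\mathbb S\longrightarrow\Omega^\infty T
\]
is homotopic to a constant map. The infinite loop structure of $GL_1$ comes from the multiplication, so this composite is the image of the total square of $g=1+\dots+1$. The total square is
\[
 g+\tbinom g2(1+\sigma)=g^2+\tbinom g2(\sigma-1),
\]
where $\sigma$ is the sign representation and $1+\sigma$ is the transfer of $1$. The class $\sigma-1$ generates $\widetilde K^0(\mathbb RP^2)=\Z/2$, and passing from $gl_1(KU_2^\wedge)$ to $T$ does not change homotopy classes of maps from $\mathbb RP^2$. Thus $\binom g2$ is even, which excludes $g=3$ and $g=7$.
\end{proof}

\begin{lemma}\label{second}
The map $\delta''$ is determined by the composite $\Sigma\ell\circ\delta''\colon HG\to\Sigma\hat b$. On the summand belonging to $q\in P$ this composite is $\Delta\otimes L(q)$. On $H\Z/2$ the map $\delta''$ is null.
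\end{lemma}

\begin{proof}
The map $\ell\colon B\to\hat b$ is an equivalence modulo every prime. Its cofibre is therefore rational, and it is $3$-connected, so it receives no non-zero map from $HG$. This proves the first claim.

By \eqref{acyclic} the map $\ell\colon E\to\hku$ is null on $\Sigma^2HR$. So the left square below commutes, and it extends to a map of cofibre sequences:
\[
\begin{tikzcd}
 \Sigma^2HR\vee B \ar[r]\ar[d,"{(0,\ell)}"] & E\ar[r]\ar[d,"\ell"] & HG\ar[r,"{(\delta',\delta'')}"]\ar[d,"\rho"] &[1em] \Sigma^3HR\vee\Sigma B\ar[d,"{(0,\Sigma\ell)}"]\\
 \hat b\ar[r] & \hku\ar[r] & \tau_{\le2}\hku\ar[r,"\partial"] & \Sigma\hat b .
\end{tikzcd}
\]
By \eqref{EM} the map $\rho$ is determined by its effect on $\pi_0$. By Rezk's theorem this effect is $q\mapsto2L(q)$ and $-1\mapsto0$. Hence $\rho$ is $\omega\otimes L(q)$ on the summand belonging to $q$, and it is null on $H\Z/2$. The remaining claims follow from $\Sigma\ell\circ\delta''=\partial\circ\rho$.
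\end{proof}

\begin{proof}[Proof of Theorem B]
Take the long exact sequence of \eqref{cofib} and apply Proposition~\ref{B} and Lemmas~\ref{first} and~\ref{second}. The second coordinate of $\delta''$ vanishes because every map from $HG$ to the rationalization of $\Sigma B$ is null.
\end{proof}

\begin{remark}
For $D=\ZZ$ we get $E^n_\ZZ(X)\cong H^{n+2}(X,\Z)\oplus\kappa^{n+4}(X,\Z)$ for all $n$. If $P$ and $S$ are both nonempty, then $\rho\ne0$, and \eqref{acyclic} shows that $\partial\circ\rho\neq0$. In that case $\delta''\neq0$, so the summand $H^1(X,R_+^\times)$ in Theorem~A does not come from a splitting of spectra.
\end{remark}

\subsection{Splitting results and proof of Theorem A}

\begin{proof}[Proof of Theorem A]
The map $E^0(X)\to H^0(X,G)$ is onto, as one sees by using locally constant maps. So Theorem~B gives a natural exact sequence
\begin{equation}\label{ses}
 0\to H^3(X,R)\oplus\kappa^5(X,R)\to E^1(X)\to H^1(X,G).
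\end{equation}
We construct natural sections of the last map over each summand of $G$.

Let $q\in P$, and let $e_q\in\widetilde E^1(S^1)=G$ be the corresponding class. For $c\in H^1(X,\Z)=[X,S^1]$ put $s_q(c)=c^*e_q$. Let $\mu$ be the multiplication of $S^1$. The class $\mu^*e_q-\mathrm{pr}_1^*e_q-\mathrm{pr}_2^*e_q$ vanishes on $S^1\vee S^1$, so it comes from $\widetilde E^1(S^2)=\pi_1E=0$. Thus $s_q$ is additive. The sum of the $s_q$ is a natural homomorphic section over $H^1(X,R_+^\times)$. This proves (a).

For (b), let $F$ be the fibre of $\Sq^2\colon H\Z/2\to\Sigma^2H\Z/2$. Then $\Sigma F\simeq\tau_{\le2}\tau_{\ge1}ko$, so $F^1(X)=[X,\tau_{\le2}BO]$. By Lemmas~\ref{first} and~\ref{second}, the restriction of $(\delta',\delta'')$ to $H\Z/2$ is $(\beta_P\Sq^2,0)$; if $2\in P$, both components are null. Hence there is a map from the cofibre sequence $\Sigma H\Z/2\to F\to H\Z/2$ to \eqref{cofib} which is $(\beta_P,0)$ on the first term and the inclusion on the third.

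For $w\in H^1(X,\Z/2)$ let $\xi_w$ be the real line bundle with $w_1(\xi_w)=w$. Let $s(w)\in E^1(X)$ be the image of $\xi_w-1$ under $[X,BO]\to F^1(X)\to E^1(X)$. Then $s$ is a natural section over $H^1(X,\Z/2)$. The virtual bundle $\xi_w+\xi_{w'}-\xi_{w+w'}-1$ has $w_1=0$ and $w_2=w\cup w'$. Therefore
\[
 s(w)+s(w')=s(w+w')+\beta_P(w\cup w').
\]
So $(w,\tau)\mapsto s(w)+\tau$ is a homomorphism on $H^1(X,\Z/2)\times_{tw}H^3(X,R)$. Together with the $s_q$ and \eqref{ses}, this gives (b).
\end{proof}

\begin{remark}
The Euler factors are already visible for $X=\Sigma\mathbb HP^2$. The group $\widetilde K^0(\mathbb HP^2)$ has a basis $z,z^2$ with $\ch(z)=v+v^2/12$, where $v$ generates $H^4$. So $k^5(X)$ is the lattice spanned by $v+v^2/12$ and $v^2$. On the other hand $E^1_\ZZ(X)=1+\widetilde K^0(\mathbb HP^2)$ is embedded by $\log\ch$ as the lattice spanned by $v-5v^2/12$ and $v^2$. Multiplying the two coordinates by $1-p$ and $1-p^3$ carries the second lattice onto the first one locally at $p$, in agreement with \eqref{kappa}. No change of signs does so.
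\end{remark}

\section{Congruences for the Euler factors}
For $n\ge2$ let $\M_n\subset\Z^{n-1}$ be the subgroup generated by the vectors $(a^2,\dots,a^n)$ with $a\in\Z$, and put $\M_{n,p}=\M_n\otimes\Z_{(p)}$. Taking finite differences shows that the vectors with $a\ge1$ suffice. By Vandermonde's determinant $\M_n$ has finite index, and this index is prime to $p$ if $p\ge n$. The dual lattice consists of the integer-valued polynomials $\sum_{j=2}^nc_jt^j$. Condition (iii) of Theorem~C therefore asks for units $\eps_j\in R^\times$ with
\begin{equation}\label{sol}
 \big(\eps_j(1-p^{j-1})\big)_{2\le j\le n}\in\M_{n,p}\qquad\text{for all $p\in S$ and all integers $2\le n\le N$.}
\end{equation}
We call such a sequence a \emph{solution of order $N$}. By Euler's theorem, every $\mu\in\M_{n,p}$ satisfies
\begin{equation}\label{euler}
 \mu_{j'}\equiv\mu_j \pmod{p^r}\qquad\text{if } r\le j<j'\text{ and }j'\equiv j \pmod{\varphi(p^r)} .
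\end{equation}
Corollary~D follows at once from Theorem~C and the next proposition.

\begin{proposition}\label{arith}
\begin{itemize}
\item[(a)] There is always a solution of order $3$. There is one of order $4$ if and only if $P$ contains a prime which is not $\pm1$ modulo $12$.
\item[(b)] There are solutions of every finite order if and only if $\Gamma\supseteq\Gamma_1$. This inclusion fails if $P$ is finite.
\item[(c)] If $P$ has positive upper Dirichlet density and $\Gamma\supseteq\Gamma_1$, then there is a solution of infinite order. If the density exceeds $1/2$, in particular if $S$ is finite, then $\Gamma=\hR^\times$.
\item[(d)] For some $P$ we have $\Gamma\supseteq\Gamma_1$, but there is no solution of infinite order.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The group $\M_4$ is defined by the congruences $\mu_3\equiv\mu_2 \pmod 2$ and $\mu_4\equiv\mu_2\pmod{12}$. Indeed, all generators satisfy them, and those with $a=1,-1,2$ already span a subgroup of index $24$. In \eqref{sol} the first congruence is automatic. The second says
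\begin{equation}\label{twelve}
 \eps_4\equiv-\eps_2\pmod 4\ \text{ if }2\in S,\qquad\qquad \eps_4\equiv\eps_2\pmod3\ \text{ if }3\in S.
\end{equation}
If $2$ or $3$ lies in $P$, this is solved by a choice of sign. Otherwise it is solvable exactly when some unit of $R$ is congruent to $7$ modulo $12$. This proves (a).

(b) Suppose that $\Gamma\supseteq\Gamma_1$, and let $m$ be the index of $\M_N$. Since $u_j\in\Gamma_1$, there are $\eps_j\in R^\times$ with $\eps_ju_j\in1+m\hR$. As $(1,\dots,1)\in\M_N$, they form a solution of order $N$.

Conversely, assume that there are solutions of every finite order. Fix $j\ge2$ and a finite set $T\subset S$, and put $j'=j+\varphi(\prod_{p\in T}p^j)$. By \eqref{euler}, a solution of order $j'$ satisfies $\eps_{j'}/\eps_j\equiv1-p^{j-1}\pmod{p^j}$ for all $p\in T$. By compactness there is $\gamma_j\in\Gamma$ satisfying this congruence for all $p\in S$. In particular $\gamma_j\in\Gamma_1$. The factors of $\Gamma_1$ are pro-$p$ groups for distinct primes, so the closed subgroup $\Gamma\cap\Gamma_1$ contains each $p$-component of $\gamma_j$. This component generates $(1+p^{j-1}\hZ_p)/(1+p^j\hZ_p)$. Letting $j$ vary, we obtain $\Gamma\supseteq\Gamma_1$.

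Now let $P$ be finite and let $p\in S$ be odd. We use Chevalley's theorem \cite[Thm.~1]{Chev}: if $A\subset\Q^\times$ is finitely generated and $n\ge1$, then there is a modulus $m$, prime to any prescribed positive integer, such that every element of $A$ congruent to $1$ modulo $m$ is an $n$-th power in $A$. Take $A=R^\times$, $n=p$, and $m$ prime to $p$ and to the primes in $P$. If $\Gamma\supseteq\Gamma_1$, some $\eps\in R^\times$ is congruent to $1$ modulo $m$ and to $1+p$ modulo $p^2$. But no $p$-th power is congruent to $1+p$ modulo $p^2$.

(c) Let $\theta>0$ be the upper density of $P$. By Dirichlet's theorem, the image of $R^\times$ in $(\Z/m)^\times$ has index at most $1/\theta$ whenever all prime factors of $m$ lie in $S$. So $\Gamma$ has index at most $1/\theta$. It is therefore open, and it equals $\hR^\times$ if $\theta>1/2$.

If moreover $\Gamma\supseteq\Gamma_1$, then for some finite $S_0\subset S$ it contains the open subgroup
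\[
 \Gamma_0=\{\gamma\in\hR^\times:\gamma_p\equiv1\ (\mathrm{mod}\ p)\text{ for all }p\in S_0\}.
\]
The group $R^\times\cap\Gamma_0$ is dense in $\Gamma_0$. We construct a solution in $R^\times\cap\Gamma_0$ inductively, starting with $\eps_2=1$. Suppose that $\eps_2,\dots,\eps_n$ have been found. The primes $p>n$ impose no condition on $\eps_{n+1}$. For $p\in S$ with $p\le n$, extend the vector in \eqref{sol} to an element of $\M_{n+1,p}$, with last coordinate $\nu_p$. By \eqref{euler}, $\nu_p\equiv\eps_{n+2-p}\pmod p$. Thus $\nu_p$ is a $p$-adic unit, and it is $1$ modulo $p$ if $p\in S_0$. So we can choose $\eps_{n+1}\in R^\times\cap\Gamma_0$ arbitrarily close to $\nu_p/(1-p^n)$ at each of these finitely many primes. Since $\M_{n+1}$ has finite index, a close enough choice gives a solution of order $n+1$.

(d) List all pairs $(m_i,a_i)$ of positive integers such that $a_i\equiv1$ modulo every prime factor of $m_i$. By Dirichlet's theorem, choose successively primes $3<p_1<q_1<q_1'<p_2<\cdots$ with the following properties:
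\begin{itemize}
\item $p_i\equiv a_i\pmod{m_i}$, and $p_i\equiv1\pmod{q_lq_l'}$ for $l<i$;
\item $q_i\equiv q_i'\equiv3\pmod4$ and $q_i\equiv q_i'\equiv4\pmod{p_1\cdots p_i}$;
\item $q_i'\equiv-1$ modulo every odd prime factor of $q_i-1$.
\end{itemize}
These conditions are compatible; note that no $p_l$ with $l\le i$ divides $q_i-1$. They imply $\gcd(q_i-1,q_i'-1)=2$. Let $P=\{p_1,p_2,\dots\}$. The first condition gives $\Gamma\supseteq\Gamma_1$.

By quadratic reciprocity, the Legendre symbols modulo $q_i$ and modulo $q_i'$ both agree with $(-1)^{\chi}$ on $-1,p_1,\dots,p_i$, where $\chi(g)=(g-1)/2$. Both are $1$ on $p_l$ for $l>i$. So they define the same character $\psi_i$ of $R^\times$. Suppose that $(\eps_j)$ is a solution of infinite order. By \eqref{euler}, the sequence $(\psi_i(\eps_j))_{j\geq 2}$ has periods $q_i-1$ and $q_i'-1$, hence period $2$. Thus $\psi_i(\eps_4/\eps_2)=1$ for all $i$. Taking $i$ large gives $\eps_4\equiv\eps_2\pmod4$, which contradicts \eqref{twelve}.
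\end{proof}

\section{Removing the Euler factors: proof of Theorem C}
We proved (i)$\Rightarrow$(ii) in Section~2.1. Here we prove (iii)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii).

\subsection{Operations on $k^5$ and the implication (iii)$\Rightarrow$(i)}

\begin{lemma}\label{ops}
Let $(\eps_j)$ be a solution of order $N$ and let $p\in S$. On finite complexes $X$ of dimension at most $d$ there is a natural $\hZ_p$-linear automorphism $\Theta_p$ of $k^5(X)\otimes\hZ_p$ with
\begin{equation}\label{theta}
 \ch_j\circ\Theta_p=\eps_j(1-p^{j-1})\,\ch_j\qquad(2\le j\le N).
\end{equation}
\end{lemma}

\begin{proof}
If $d\le 4$, then $k^5(X)=0$ and there is nothing to prove. For $a\ge1$ let $\lambda^a\colon BU\to BU$ be the exterior power, and consider the loop map $\theta^a=(-1)^{a-1}\Omega\lambda^a\colon U\to U$. Products vanish on a suspension, so Newton's formula gives $\psi^a=a\theta^a$ on $K^{-1}(X)=\widetilde K^0(\Sigma X_+)$. Hence $\theta^a$ multiplies the component of the Chern character in $H^{2j+1}(X,\Q)$ by $a^j$. The functor $k^5$ is represented by the $4$-connected cover $U\langle5\rangle$ of $U$, and $\theta^a$ lifts to a loop map of this cover. We obtain natural endomorphisms $\theta^a$ of $k^5(X)$ with $\ch_j\circ\theta^a=a^j\ch_j$.

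Let $d$ be finite. By \eqref{sol} there are an integer $m$ prime to $p$ and finitely many integers $n_a$ such that $\sum_an_aa^j=m\,\eps_j(1-p^{j-1})$ for $2\le j\le N$. Put $\Theta_p=m^{-1}\sum_an_a\theta^a$. This is defined for all finite complexes and satisfies \eqref{theta}. The self-map $\sum_an_a\theta^a$ of $U\langle5\rangle$ acts on $\pi_{2j+1}$ by an integer prime to $p$ for $j\le N$. So it is a $p$-local equivalence of $\tau_{\le2N+2}U\langle5\rangle$. Since $d\le2N+2$, the map $\Theta_p$ is bijective when $\dim X\le d$.

For $d=\infty$ consider the compact space $\prod_X\mathrm{End}_{\hZ_p}(k^5(X)\otimes\hZ_p)$, where $X$ runs over the finite simplicial complexes. For finite $d'$, consider the natural families which, for $\dim X\le d'$, are bijective and satisfy \eqref{theta}. They form a closed subset, which is nonempty by the previous paragraph. These subsets decrease as $d'$ grows, and any point of their intersection is the required $\Theta_p$.
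\end{proof}

Assume (iii). For a finite complex $X$ of dimension at most $d$ we have $k^5(X)\otimes\hR=\prod_{p\in S}k^5(X)\otimes\hZ_p$, and $H^{2j+1}(X,\Q)=0$ for $j>N$. The map
\[
 (x,y)\longmapsto\big((\Theta_px_p)_{p\in S},\,(\eps_jy_j)_j\big)
\]
carries the subgroup defined by $\ch_j(x)=y_j\otimes1$ isomorphically onto the one defined by $\ch_j(x)=y_j\otimes u_j$. This is a natural isomorphism $k^5(X,R)\cong\kappa^5(X,R)$, and (i) follows from Theorem~A.

\subsection{A complex that detects the congruences}
For $n\ge2$ let $Z_n$ be the $2n$-skeleton of $\C P^\infty\wedge\C P^\infty$. Its reduced rational cohomology is $st\,\Q[s,t]$ modulo terms of degree greater than $n$. The Chern character identifies $k^5(\Sigma Z_n)=\widetilde K^0(Z_n)$ with the lattice $xy\,\Z[x,y]$, where $x=e^s-1$ and $y=e^t-1$. For a power series $f$ without constant term put $\nabla f=f(s+t)-f(s)-f(t)$, and let $c_j=\nabla(s^j/j!)$. The following is a variant of Lazard's lemma on symmetric $2$-cocycles \cite{Laz}.

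\begin{lemma}\label{test}
Let $\mu\in\Q^{n-1}$. The class $\sum_{j=2}^n\mu_jc_j$ lies in $xy\,\Z_{(p)}[x,y]$ if and only if $\mu\in\M_{n,p}$.
\end{lemma}

\begin{proof}
We work modulo terms of degree greater than $n$. One direction follows from
\[
 \sum_ja^jc_j=\nabla(e^{as}-1)=(e^{as}-1)(e^{at}-1).
\]
For the other, let $A=x\,\Z_{(p)}[x]+\Q s$. Each power $x^m$ is an integral combination of the series $e^{as}-1$, and $\nabla s=0$. So for $f\in A$ the class $\nabla f$ is $p$-integral and its coordinates lie in $\M_{n,p}$. It remains to show that $f\in A$ whenever $\nabla f$ is $p$-integral.

Write $f=f_mx^m+(\text{higher terms})$ with $m\le n$. It suffices to find an element of $A$ with the same leading term, since we can subtract it and repeat. If $m=1$, use a multiple of $s$. If $m\ge2$, the leading term of $\nabla f$ is $f_m((x+y)^m-x^m-y^m)$. The greatest common divisor of the $\binom mi$ with $0<i<m$ has $p$-adic valuation $1$ if $m$ is a power of $p$, and $0$ otherwise. In the second case $f_m\in\Z_{(p)}$ and we are done. If $m=p^r$, then $pf_m\in\Z_{(p)}$. The terms of degree less than $m$ in $p^{r-1}s=p^{r-1}\log(1+x)$ are $p$-integral. Removing them leaves an element of $A$ with leading term $\pm x^m/p$.
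\end{proof}

\subsection{A rigid inverse limit and the implication (ii)$\Rightarrow$(iii)}
If $S$ is finite, then (iii) holds by Proposition~\ref{arith}(c), and if $N<2$ it is vacuous. So assume that $S$ is infinite and $N\ge2$. We construct a single space $X$, of dimension at most $d$, such that any isomorphism $\Phi_D(X)\cong E^1_D(X)$ yields a solution of order $N$.

For $n\ge2$ put
\[
 \bar n=\min(n,N),\qquad Y_n=\Sigma Z_{\bar n},\qquad W_n=Y_2\vee\dots\vee Y_n,\qquad V_n=\widetilde H^*(W_n,\Q).
\]
Let $V=\bigcup_nV_n=\bigoplus_n\widetilde H^*(Y_n,\Q)$, and let $\Lambda^0\subset V$ be the subgroup of integral classes. The groups $k^5(W_n,R)$ and $\kappa^5(W_n,R)$ are torsion-free. They embed naturally in $V_n$ as finitely generated $R$-modules of full rank, by $\ch$ and by $(x,y)\mapsto y$ respectively. Let $\Lambda^k$ and $\Lambda^\kappa$ be their unions in $V$. Both are direct sums of contributions from the $Y_n$. Below, $h$ stands for either $k$ or $\kappa$, and a subscript $p$ denotes $\otimes\,\Z_{(p)}$.

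Let $u(p)$ be the operator which multiplies classes of degree $2j+1$ by $1-p^{j-1}$. By Proposition~\ref{B}, for $p\in S$ the lattices $u(p)\Lambda_p^\kappa$ and $\Lambda^k_p$ have the same $p$-adic completion in each summand, so they are equal. Let $c_{j,n}\in H^{2j+1}(Y_n,\Q)$ be the suspension of $c_j$ for $2\le j\le\bar n$, and let $C_n$ be the span of these classes. In this basis Lemma~\ref{test} gives
\begin{equation}\label{latt}
 \Lambda^k_p\cap C_n=\M_{\bar n,p},\qquad\Lambda^\kappa_p\cap C_n=u(p)^{-1}\M_{\bar n,p}\qquad(p\in S).
\end{equation}

\emph{Step 1: the space.} Call the lines $\Q c_{j,n}$ and $\Q(c_{j,n}+c_{j,n+1})$, for $2\le j\le\bar n$, the \emph{marked} lines. Choose a sequence $v_1,v_2,\dots$ of primitive vectors of $\Lambda^0$ spanning marked lines, so that each marked line occurs infinitely often. Choose $n_1<n_2<\cdots$ with $v_i\in V_{n_i}$.

We define inductively self-maps $f_i$ of $W_{n_i}$ which induce automorphisms of $V_{n_i}$. Let $F_i$ be $f_i^*$ extended by the identity on the remaining summands of $V$, and put $g_0=1$ and $g_i=F_1^{-1}\cdots F_i^{-1}$.

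Given $g_{i-1}$, let $w_i\in\Lambda^0$ be a primitive vector on the line $\Q\,g_{i-1}^{-1}v_i$. It is homogeneous of some odd degree $e$ and lies in $V_{n_i}$. Choose $z\in H_e(W_{n_i},\Z)$ with $\langle w_i,z\rangle=1$, and let $\pi_i$ be the projection $v\mapsto\langle v,z\rangle w_i$. As $e$ is odd, a multiple of $w_i$ is pulled back from $S^e$. As $W_{n_i}$ is a simply connected suspension, a multiple of $z$ is spherical. So some composite $W_{n_i}\to S^e\to W_{n_i}$ induces $m_i\pi_i$ with $m_i\ge1$.

Choose a squarefree integer $r_i>1$ with $r_i\equiv1\pmod{m_i}$, all of whose prime factors $p$ satisfy
\begin{equation}\label{large}
 p\in S,\qquad p\nmid r_1\cdots r_{i-1},\qquad \Lambda^k_p\cap V_{n_i}=\Lambda^\kappa_p\cap V_{n_i}=\Lambda^0_p\cap V_{n_i}.
\end{equation}
This is possible: almost all $p\in S$ satisfy \eqref{large}, infinitely many of them lie in a single invertible class modulo $m_i$, and we multiply $\varphi(m_i)$ of those. Self-maps of a suspension can be added. So there is a map $f_i$ with $f_i^*=1+(r_i-1)\pi_i$.

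Let $X$ be the inverse limit of the $W_{n_i}$, where the bonding map is the collapse $W_{n_{i+1}}\to W_{n_i}$ followed by $f_i$. It is compact and metrizable, and $\dim X\le d$. Its cohomology vanishes in degrees $1$ and $3$ for all coefficients. Hence $\Phi_D(X)=k^5(X,R)$ and, by Theorem~A, $E^1_D(X)\cong\kappa^5(X,R)$.

\emph{Step 2: the two groups.} By naturality $F_i\Lambda^h\subseteq\Lambda^h$. By continuity
\[
 h^5(X,R)\cong\Omega^h:=\bigcup_ig_i\Lambda^h\subset V .
\]
On each $V_n$ with $n\geq n_i$ the map $F_i$ has determinant $r_i$. So for $p\in S$ not dividing $r_i$ it is an automorphism of $\Lambda_p^h$ and of $\Lambda^0_p$. If $p\mid r_i$, then \eqref{large} gives $F_i^{-1}\Lambda^h_p=\Lambda_p^h+\Z_{(p)}w_i/p$. In that case $g_{i-1}$ is an automorphism of $\Lambda^0_p$, so it maps $w_i$ to a $p$-adic unit times $v_i$. Thus for $p\in S$
\begin{equation}\label{omega}
 \Omega^h_p=\begin{cases}\Lambda^h_p+\Z_{(p)}\,v_i/p&\text{if }p\mid r_i,\\ \Lambda_p^h&\text{if $p$ divides no $r_i$.}\end{cases}
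\end{equation}

\emph{Step 3: rigidity.} For a marked line $l$, let $Q_l$ be the infinite set of primes dividing some $r_i$ with $v_i\in l$. We claim that
\begin{equation}\label{line}
 l=\{v\in V:\ v\in p\,\Omega^h_p\text{ for all but finitely many }p\in Q_l\}.
\end{equation}
The inclusion $\subseteq$ is clear from \eqref{omega}. Let $v$ belong to the right hand side, and let $v_l$ be a primitive vector on $l$. For almost all $p\in Q_l$ we have $v\in V_{n_i}$, where $i$ is the index with $p\mid r_i$. Then \eqref{large} and \eqref{omega} give $v\in p\Lambda^0_p+\Z_{(p)}v_l$. So the coordinates of $v\wedge v_l$ are rational numbers divisible by infinitely many primes. Hence $v\wedge v_l=0$ and $v\in l$.

Now assume (ii). There is an isomorphism $\Omega^k\to\Omega^\kappa$, and it extends to a linear automorphism $\alpha$ of $V$ with $\alpha(\Omega_p^k)=\Omega^\kappa_p$ for all $p$. By \eqref{line}, $\alpha$ preserves every marked line. So each $c_{j,n}$ is an eigenvector. Since $c_{j,n}+c_{j,n+1}$ is an eigenvector too, the eigenvalue $\eps_j\in\Q^\times$ does not depend on $n$.

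Fix $p\in S$. By \eqref{omega} we have $\Omega_p^h\cap C_n=\Lambda_p^h\cap C_n$ for all large $n$. So \eqref{latt} shows that the diagonal operator with entries $\eps_j(1-p^{j-1})$ maps $\M_{\bar n,p}$ onto itself. Apply this operator and its inverse to $(1,\dots,1)\in\M_{\bar n}$. We find that \eqref{sol} holds at $p$, and that each $\eps_j$ is a unit of $\Z_{(p)}$. As $p\in S$ was arbitrary, $\eps_j\in R^\times$, and $(\eps_j)$ is a solution of order $N$. This proves (iii) and completes the proof of Theorem~C. \qed

\begin{thebibliography}{99}
\bibitem{AP} J.~F. Adams and S.~B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 475--509.
\bibitem{AHR} M. Ando, M.~J. Hopkins and C. Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint, 2010.
\bibitem{Basu} S. Basu, \emph{Topological Hochschild homology of $K/p$ as a $K_p^\wedge$ module}, arXiv:1006.4347.
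\bibitem{BLM} J. Beardsley, K. Luecke and J. Morava, \emph{Brauer--Wall groups and truncated Picard spectra of $K$-theory}, arXiv:2306.10112.
\bibitem{CL} S. Carmeli and K. Luecke, \emph{The spectrum of units of algebraic $K$-theory}, arXiv:2410.10126.
\bibitem{Chev} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951), 36--44.
\bibitem{DMP} M. Dadarlat, J.~E. McClure and U. Pennig, \emph{Computing cohomology groups that classify bundles of strongly self-absorbing $C^*$-algebras}, arXiv:2302.08028.
\bibitem{DP1} M. Dadarlat and U. Pennig, \emph{A Dixmier--Douady theory for strongly self-absorbing $C^*$-algebras}, J. Reine Angew. Math. 718 (2016), 153--181.
\bibitem{DP2} M. Dadarlat and U. Pennig, \emph{Unit spectra of $K$-theory from strongly self-absorbing $C^*$-algebras}, Algebr. Geom. Topol. 15 (2015), 137--168.
\bibitem{DP3} M. Dadarlat and U. Pennig, \emph{Bundles of strongly self-absorbing $C^*$-algebras with a Clifford grading}, arXiv:2210.16360.
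\bibitem{DK} P. Donovan and M. Karoubi, \emph{Graded Brauer groups and $K$-theory with local coefficients}, Publ. Math. IH\'ES 38 (1970), 5--25.
\bibitem{Fuchs} L. Fuchs, \emph{Infinite abelian groups, Vol.~II}, Academic Press, 1973.
\bibitem{Laz} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955), 251--274.
\bibitem{May} J.~P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, Lecture Notes in Math. 577, Springer, 1977.
\bibitem{Rezk} C. Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. 19 (2006), 969--1014.
\end{thebibliography}

\end{document}
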